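# Monetary Optimality Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Competitive equilibria of overlapping generations economies can be inefficient, and fiat money is the classical remedy. This paper asks when the remedy is guaranteed to work. I consider nonstationary exchange economies with many goods, heterogeneous agents, bounded lifetimes, and additively separable utility. If relative risk aversion is at most 2, then some equilibrium with a constant money stock is Pareto optimal. No assumption on saving behavior or interest rates is needed. The bound is sharp: for every risk aversion above 2, there is a stationary one-good economy in which all equilibria are inefficient, and the failure survives small perturbations. Under aggregate risk, an optimal equilibrium exists if relative risk aversion is at most 1.

## 1 Introduction

An equilibrium of an overlapping generations (OLG) economy is inefficient when interest rates are so low that everyone gains from an unending chain of transfers from young to old. Samuelson (1958) showed by example that fiat money can carry out these transfers. This paper asks whether it always can. Does an economy with a constant money stock, and no taxes or transfers, have at least one Pareto optimal equilibrium?

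Cass, Okuno, and Zilcha (1979) showed by counterexamples that some restriction is needed. The problem since then has been to find one. The available results assume stationarity or near stationarity, special functional forms, a single good and a single type of agent, or a uniformly strong desire to save. To my knowledge, the answer has been unknown even for a life-cycle economy with heterogeneous power utilities and time-varying endowments.

I give a sharp answer in terms of curvature. In a deterministic economy that satisfies standard uniform bounds, an optimal equilibrium exists whenever all utility components satisfy
$$-\frac{xu''(x)}{u'(x)}\le 2. \tag{1.1}$$
No larger number can replace 2.

One step of the proof resembles the argument of Hirano and Toda (2025) for the necessity of bubbles. If a dividend-paying asset had negligible value, interest rates would be close to those of the economy without it. If those rates are low, the dividends would be too valuable for the asset to be negligible.

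I construct equilibria with fiat money as follows. Take an inefficient equilibrium, and let money pay one dividend at a remote date, with present value $\tau$ at the prices of that equilibrium. Sending the date to infinity gives a pure monetary equilibrium. An argument similar to theirs shows that, for large $\tau$, real balances in any given tail of this equilibrium cannot be negligible. Condition (1.1) lets me control the limits as $\tau\to\infty$, and a category argument then shows that the equilibria cannot all be inefficient.

§2 sets up the model. §3 gives the counterexamples for risk aversion above 2. §4 presents the main theorem, and §5 treats aggregate risk.

**Related literature.** Cass (1972), Balasko and Shell (1980), and Okuno and Zilcha (1980) characterize optimal price paths. Their criterion does not say whether any equilibrium passes it.

On existence, Okuno and Zilcha (1983) and Benveniste and Cass (1986) obtain optimal steady states. Burke (1995) shows that existence generically survives small nonstationary perturbations of a stationary economy, and Burke (1987) allows transfers. Balasko and Shell (1981) solve the log-linear case. Bosi, Le Van, and Pham (2026) study optimality with one good, one type of agent, and a dividend-paying asset.

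The closest result is Dognini (2026), who obtains an optimal monetary equilibrium in nonstationary economies with many goods that are *prone to savings*. In such economies, optimality is equivalent to nonvanishing real savings. He allows more general preferences and endowments than I do, so the results are not nested. Theorem 1 drops the savings assumption altogether. It covers economies that alternate arbitrarily between low and high interest rates, and economies whose only optimal equilibrium has vanishing real balances.

Under uncertainty, Aiyagari and Peled (1991) and Barbie and Kaul (2022) study optimality and the existence of monetary equilibria in Markov economies. Chattopadhyay and Gottardi (1999) extend the Cass criterion. Theorem 2 allows many goods and nonstationary event trees.

The number 2 is familiar from work on multiplicity in static two-good economies (Chipman, 2010; Toda and Walsh, 2017; Loi and Matta, 2023), from which I borrow the mirror-image agents of §3. The use of dividends to select among monetary equilibria goes back to Scheinkman (1978).

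## 2 Definition and characterization of optimal equilibria

**Agents and commodities.** Time is $t=1,2,\dots$, and $I_t$ is the set of perishable goods at date $t$. Generation $t\ge0$ is a set $H_t$ of agents. Agent $h\in H_t$ consumes the goods in a nonempty set $I^h\subset I_t\cup I_{t+1}$, where $I_0=\emptyset$. He has endowment $(e^h_i)_{i\in I^h}$ and utility $\sum_{i\in I^h}u^h_i(x_i)$. He owns $\mu^h\ge0$ units of money. These holdings sum to one and are zero outside $H_0$.

**Assumption 1.** There are constants $k\ge1$ and $\gamma>0$ such that:

1. $I_t$ ($t\ge1$) and $H_t$ ($t\ge0$) have between 1 and $k$ elements. For $t\ge1$, any two goods in $I_t\cup I_{t+1}$ are linked by a sequence of overlapping sets $I^h$, $h\in H_t$.
2. All $e^h_i$ and $(u^h_i)'(1)$ lie in $[1/k,k]$.
3. Each $u=u^h_i$ is $C^2$ on $(0,\infty)$, with $u'>0$ and $1/k\le -xu''(x)/u'(x)\le\gamma$.

I set $u(0)=\lim_{x\downarrow0}u(x)$. Longer lifetimes are covered by grouping dates into blocks (Balasko, Cass, and Shell, 1980). Growth is covered by detrending, since a change of units does not affect relative risk aversion.

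**Equilibrium.** An *equilibrium* $(p,P)$ consists of present-value prices $p_i>0$ and a price of money $P\ge0$ such that all goods markets clear when each agent maximizes utility subject to
$$p\cdot x\le p\cdot e^h+P\mu^h .$$
It is *monetary* if $P>0$ and *barter* if $P=0$. It is *optimal* if no feasible allocation makes every agent weakly better off and some agent strictly better off. Otherwise it is *inefficient*.

Write $p_t=(p_i)_{i\in I_t}$ and $|p_t|=\sum_{i\in I_t}p_i$. *Real balances* are $m_t=P/|p_t|$. Let $z_t$ be the excess demand of generation $t-1$ for the goods of date $t$. Summing budget constraints and using market clearing gives
$$p_t\cdot z_t=P. \tag{2.1}$$

Below, $c$ and $C$ are positive constants that depend only on $k$ and $\gamma$ and may change from line to line.

**Lemma 2.1.** *Suppose an agent demands at most $X$ of each good. Then the price ratios among his goods are bounded, and his demands are bounded away from zero, by constants depending only on $k,\gamma,X$.*

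*Proof.* By Assumption 1, marginal utilities are uniformly bounded above and away from zero on compact subsets of $(0,\infty)$, and they tend to infinity uniformly at zero.

Let $i$ be the agent's most expensive good. He spends at least $p_i/k$ on at most $2k$ goods, so $p_lx_l\ge p_i/(2k^2)$ for some $l$. Hence $x_l\ge1/(2k^2)$ and $p_l\ge p_i/(2k^2X)$. The first-order condition $p_l/p_j=u_l'(x_l)/u_j'(x_j)$ now bounds $p_i/p_j$ for every $j$. It then bounds $u'_j(x_j)$ from above, and so $x_j$ from below. ∎

Equilibrium consumption is at most $2k^2$. Therefore, in every equilibrium, the ratio of any two prices in $I_t\cup I_{t+1}$ is at most a constant $\kappa_0\geq 1$.

The next lemma is the known criterion. I include the standard proof because agents here need not consume every good.

**Lemma 2.2 (Cass criterion).** *An equilibrium is optimal if and only if $\sum_t1/|p_t|=\infty$.*

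*Proof.* Let $\Delta\ne0$ be a feasible change of consumption that harms nobody. Since $u''\le-c$ on $(0,2k^2]$ and equilibrium marginal utilities are bounded, the first-order conditions give
$$\sum_ip_i\Delta^h_i\ge c\sum_ip_i(\Delta^h_i)^2\quad\text{for every }h. \tag{2.2}$$
Let $b_t$ be the value of the change in the date-$t$ consumption of generation $t-1$. By (2.2) and feasibility, $b_t$ is nonnegative, nondecreasing, and eventually positive. The Cauchy–Schwarz inequality further gives $b_{t+1}-b_t\ge cb_{t+1}^2/|p_{t+1}|$. Thus eventually $1/b_t-1/b_{t+1}\ge c/|p_{t+1}|$, and the series converges.

Conversely, suppose the series converges. By connectedness, there are goods $j_1,j_2,\dots$ and distinct agents $h_1,h_2,\dots$ such that $j_n\ne j_{n+1}$ both belong to $I^{h_n}$. At most $k$ of these agents are in any generation, so $\sum_n1/p_{j_n}<\infty$. Put $b_n=\varepsilon\sum_{l<n}1/p_{j_l}$. Let $h_n$ give up $b_n/p_{j_n}$ units of $j_n$ and receive $b_{n+1}/p_{j_{n+1}}$ units of $j_{n+1}$. This is feasible. His utility gain, divided by his marginal utility of wealth, is $(\varepsilon+O(\varepsilon^2))/p_{j_n}$, uniformly in $n$. It is positive for small $\varepsilon$. ∎

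## 3 Failure of optimality in example economies

In this section there is one good per date, and all agents have $u(x)=x^{1-\gamma}/(1-\gamma)$ for an arbitrary fixed $\gamma>2$. Let $r_t=\log(p_t/p_{t+1})$, so that $m_{t+1}=\mathrm e^{r_t}m_t$.

An agent of type $(A,B)$ consumes at two dates. He has utility $\mathrm e^{\gamma A}u(x_1)+\mathrm e^{-\gamma A}u(x_2)$ and endowment $(\mathrm e^B,\mathrm e^{-B})$. Put $\alpha=1-1/\gamma$. At prices $(\mathrm e^y,\mathrm e^{-y})$, his wealth is $2\cosh(B+y)$, and he spends the share $(1+\tanh(A+\alpha y))/2$ of it at the first date. He therefore saves
$$\mathrm e^{-y}\,\frac{\sinh(B-A+y/\gamma)}{\cosh(A+\alpha y)}.$$
With $\omega=1-2/\gamma\in(0,1)$, the two types $\pm(A,2A)$ together save
$$\mathrm e^{-y}\,\frac{\sinh y-\cosh(2A)\sinh(\omega y)}{\cosh(A+\alpha y)\cosh(A-\alpha y)}. \tag{3.1}$$

Call the pair *critical* if $\cosh 2A=1/\omega$. The numerator is then $\sum_{n\ge1}(1-\omega^{2n})y^{2n+1}/(2n+1)!$. After scaling endowments, the savings $s(r)$ of the critical pair at log return $r=2y$ satisfy:
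$$s(r)/r^3\text{ extends to a positive continuous function equal to 1 at }r=0. \tag{3.2}$$
Replacing $u(x_2)$ by $u(\mathrm e^{-a}x_2)$ and multiplying the second endowment by $\mathrm e^a$ changes savings to $s(r-a)$. I call this the critical pair *centered at $a$*.

### 3.1 An economy in which money has no value

Let generation $t$ be the critical pair centered at $a_t=2\log\frac t{t+1}$. A single initial old agent holds the money.

**Proposition 3.1.** *This economy has a unique equilibrium, up to the scale of prices. It is barter and inefficient.*

*Proof.* Market clearing reads $m_t=s(r_t-a_t)$. Under barter, $r_t=a_t$. Then $p_t=p_1t^2$, which is inefficient by Lemma 2.2.

Suppose $P>0$. Since $s$ is bounded above, (3.2) gives $r_t-a_t\ge cm_t^{1/3}$. Hence $n_t=t^2m_t$ is increasing and
$$\log(n_{t+1}/n_t)=r_t-a_t\ge cn_1^{1/3}t^{-2/3}.$$
So $n_t$ grows faster than any power of $t$. Then $m_t\to\infty$, although savings are bounded above. ∎

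### 3.2 A stationary economy

The failure does not depend on nonstationarity. For a finite group of the agents above, record the level and slope of total savings at $r=0$. Groups can be merged and scaled, so the attainable vectors form a convex cone. By (3.1), it contains vectors with zero level and either sign of slope. Single agents provide either sign of level. The cone is therefore $\mathbb R^2$, and there are groups with savings
$$f(r)=2+O(r^2),\qquad g(r)=-1+O(r^2).$$

Fix a small $\varepsilon>0$. The cohort born at each date $t$ consists of:

- the critical pair centered at $\sqrt\varepsilon/4$, consuming at $t$ and $t+1$;
- the group $f$ scaled by $\varepsilon$, consuming at $t$ and $t+1$;
- the group $g$ scaled by $\varepsilon$, consuming at $t$ and $t+2$.

Agents born before date 1 own their remaining endowments and have no debts. Those among them who consume at date 1 hold the money. Assumption 1 holds once dates are grouped in pairs.

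**Proposition 3.2.** *For small $\varepsilon$, every equilibrium of this economy is inefficient.*

*Proof.* Real balances equal total net assets, so
$$m_t=s(r_t-\sqrt\varepsilon/4)+\varepsilon\left[f(r_t)+g(r_t+r_{t+1})+\mathrm e^{r_{t-1}}g(r_{t-1}+r_t)\right], \tag{3.3}$$
where the last term in the bracket is absent at $t=1$.

Lemma 2.1, applied to the critical pair, bounds $r_t$ independently of $\varepsilon$. So the bracket is bounded in absolute value by a constant $L$. If $m_t\ge2L\varepsilon$, then $r_t>\sqrt\varepsilon/4$, and by induction real balances explode. Hence $0\le m_t<2L\varepsilon$, and (3.2) gives $r_t=O(\varepsilon^{1/3})$.

Put $\xi_t=r_t/\sqrt\varepsilon$. For $t\ge2$ the bracket equals $-r_{t-1}+O(\varepsilon^{2/3})$, so
$$\varepsilon^{-3/2}m_t=(1+o(1))(\xi_t-1/4)^3-\xi_{t-1}+o(1). \tag{3.4}$$
The error terms vanish as $\varepsilon\to0$, uniformly over dates and equilibria.

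Consider a barter equilibrium. At $t=1$ the bracket is $1+o(1)$, so $r_1\sim-\varepsilon^{1/3}$ and $\xi_1\le-1/8$. If $\xi_{t-1}\le-1/8$, then (3.4) gives $\xi_t\le-1/4+o(1)$. Thus $\xi_t\le-1/8$ for all $t$.

Consider a monetary equilibrium. If $\xi_{t-1}\ge-10^{-3}$, then (3.4) gives $\xi_t\ge1/4-1/10-o(1)\ge1/8$. The same bound then holds at all later dates, and real balances explode. Thus $\xi_t<-10^{-3}$ for all $t$.

In both cases prices grow geometrically, and Lemma 2.2 applies. ∎

The proof tolerates any additional term in (3.3) that is a small enough multiple of $\varepsilon^{3/2}$. The conclusion therefore survives all sufficiently small changes in endowments, utility weights, and risk aversion coefficients.

This economy does have an optimal steady state, as the stationary literature leads one to expect. At constant $r$, the right side of (3.3) is negative at $r=0$ and positive at $r=1$, so there is a barter steady state with $r>0$. The obstacle is the initial condition, from which no price of money leads to an optimal path.

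## 4 Optimality in OLG endowment economies

From now on $\gamma\le2$. Proofs are in the Appendix.

### 4.1 Existence and characterization of lifts

For two equilibria $(p,P)$ and $(q,Q)$, with excess demands of the old $z$ and $z'$, define
$$\ell_t=\sum_{i\in I_t}\sqrt{p_iq_i}\,(z_i+z_i'),\qquad d_t=\max_{i,j\in I_t\cup I_{t+1}}\log\frac{q_i/p_i}{q_j/p_j},$$
$$w_t=\sqrt{|p_t||q_t|},\qquad \rho_t=\frac{|q_t|}{|p_t|},\qquad \Phi_t=P\rho_t^{1/2}+Q\rho_t^{-1/2}.$$
I write $\ell_t(p,q)$ and $d_t(p,q)$ when the pair must be specified. The number $d_t$ measures the difference in the relative prices faced by generation $t$. It is uniformly bounded, obeys the triangle inequality, and satisfies
$$|\log\rho_{t+1}-\log\rho_t|\le d_t. \tag{4.1}$$

**Lemma 4.1.** *For any two equilibria,*
$$\ell_1\ge2\sqrt{PQ},\qquad \ell_{t+1}-\ell_t\ge cw_td_t^2, \tag{4.2}$$
$$\ell_t\le\Phi_t+Cw_td_t^2. \tag{4.3}$$

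The bound $\gamma\le2$ enters only through (4.2). That estimate comes from an elementary inequality for individual demand, for which I claim no novelty.

**Definition 1.** Let $(p,P)$ be an inefficient equilibrium and let $\tau>0$. An equilibrium $(q,\tau)$ is a *$\tau$-lift* of $p$ if $|q_t|/|p_t|\to1$ and $\sup_t\ell_t(p,q)<\infty$.

Lifts are obtained by redeeming money at a date $T$ for goods worth $\tau$ at the prices $p_T$, and letting $T\to\infty$.

**Proposition 4.2.** *Let $(p,P)$ be an inefficient equilibrium.*

1. *For every $\tau>0$ there is a unique $\tau$-lift $q^\tau$. Each $m_t(q^\tau)$ is continuous in $\tau$, and $\ell_t(q^\sigma,q^\tau)\le\sigma+\tau$.*
2. *There is a constant $\eta>0$, independent of $p$, such that for every $N$,*
$$\sum_{t\ge N}m_t(q^\tau)\ge\eta\quad\text{for all sufficiently large }\tau. \tag{4.4}$$

Part 2 resembles the necessity argument. If real balances were negligible after date $N$, the price level would stay close to that of $p$. At those low interest rates, the backing would make money very valuable at date $N$, a contradiction.

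The next result says that relative prices can move appreciably along the family of lifts only if real balances become appreciable on the way.

**Proposition 4.3.** *There is a constant $K$ such that, for the lifts of any inefficient equilibrium, any $\sigma\le\tau$, and any $t$,*
$$d_t(q^\sigma,q^\tau)^2\le K\max_{v\in[\sigma,\tau]}m_t(q^v).$$

### 4.2 Monetary Optimality Theorem

**Theorem 1.** *If Assumption 1 holds with $\gamma\le2$, then an optimal equilibrium exists. In particular, if no barter equilibrium is optimal, there is an optimal equilibrium in which money has positive value.*

By §3, both statements fail for every $\gamma>2$.

One would like to let $\tau\to\infty$ in (4.4) and conclude that $\sum_tm_t=\infty$ in the limit. This step is invalid, because the dates with substantial real balances may drift to infinity.

The proof instead supposes that all equilibria are inefficient, and takes a minimal closed set of equilibria that is invariant under lifting. Proposition 4.3 implies that the lifts of any member return arbitrarily close to every member. By Baire's theorem, the tails of $\sum_tm_t$ are uniformly small on some open part of the set. Returning to that part contradicts (4.4).

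### 4.3 Examples

**Example 1 (Life cycle).** Agents live for a fixed number of periods and consume finitely many goods. Each cohort has a bounded number of types with discounted, additively separable power utility. Endowments, discount factors, utility weights, population shares, and population growth factors vary arbitrarily within a compact subset of $(0,\infty)$. If risk aversion coefficients lie in a compact subset of $(0,2]$, Theorem 1 applies after detrending and grouping dates.

**Example 2 (Vanishing real balances).** Let generation $t$ be one agent with utility $\log x_1+\log x_2$ and endowment $(1,t^2/(t+1)^2)$. Barter prices are $p_t=t^2$, as in §3.1. Market clearing reads $p_t/t^2-p_{t+1}/(t+1)^2=2P/t^2$, so the lifts are
$$q^\tau_t=t^2\Big(1+2\tau\sum_{s\ge t}s^{-2}\Big).$$
All of them are inefficient. The limit of $q^\tau/\tau$ is the only optimal equilibrium, and it has $m_t\sim1/(2t)$. So no argument that bounds real balances away from zero could prove Theorem 1.

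## 5 Robustness to aggregate risk

Replace dates by the nodes $s$ of an event tree in which each node has between 1 and $k$ immediate successors. Agents born at $s$ consume at $s$ and its immediate successors, and trade these goods in complete markets. The initial old consume at the root.

Assumption 1 is read with the goods of $s$ and its immediate successors in place of $I_t\cup I_{t+1}$. This covers expected utility with transition probabilities bounded away from zero. An equilibrium must also give money a nonnegative value $p_s\cdot z_s$ at every node. Agents born at different nodes count as different agents, so optimality is *conditional* Pareto optimality.

Let the *$T$-dividend economy* be the finite economy of agents born before date $T$, in which money pays one unit of every good at every date-$T$ node.

**Theorem 2.** *Suppose Assumption 1 holds on the tree with $\gamma\le1$. Every $T$-dividend economy, $T\ge2$, has an equilibrium. When prices at the root are normalized to sum to one, these equilibria have a limit point as $T\to\infty$. Every limit point is a conditionally Pareto optimal equilibrium with fiat money.*

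## 6 Conclusion

In deterministic economies satisfying Assumption 1, a bound on relative risk aversion guarantees an optimal equilibrium with a constant money stock exactly when the bound is at most 2. Above 2, even a stationary economy can be confined to inefficient paths.

Under aggregate risk, the guarantee holds up to 1 and fails above 2. I have not settled the interval between them. Nonseparable preferences, zero endowments of desired goods, and production are outside the results of this paper.

## Appendix A: Proofs

For $T\ge2$, a *$T$-equilibrium* is a positive price list $(p_1,\dots,p_T)$ and a price of money $P$ such that:

- the demands of generations $0,\dots,T-1$ clear all markets before date $T$;
- price ratios within $p_T$ are at most $\kappa_0$, and $0\le P\le k^2|p_T|$.

Every equilibrium restricts to a $T$-equilibrium. Identity (2.1) holds up to date $T$ and bounds consumption at that date. By Lemma 2.1, there is therefore a constant $\kappa\geq1$ that bounds, in all $T$-equilibria and for $t<T$, the price ratios in $I_t\cup I_{t+1}$ and the ratios $(|p_{t+1}|/|p_t|)^{\pm1}$.

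Consequently, any sequence of $T$-equilibria with $T\to\infty$, whose price level at one fixed date stays in a compact subset of $(0,\infty)$, has a subsequence converging coordinatewise to an equilibrium.

### A.1 Proof of Lemma 4.1

The proof also covers $T$-equilibria when $t<T$.

*Proof of (4.2).* Fix an agent. Let $x,y$ be his demands at $(p,P),(q,Q)$, with multipliers $\lambda,\lambda'$. Put
$$\theta_i=\sqrt{\frac{u_i'(y_i)}{u_i'(x_i)}}=\sqrt{\frac{\lambda'q_i}{\lambda p_i}}.$$
His two budget constraints give
$$\sum_i\sqrt{p_iq_i}\left[\frac{x_i-e_i}{\theta_i}+\theta_i(y_i-e_i)\right]=\mu\left(P\sqrt{\lambda/\lambda'}+Q\sqrt{\lambda'/\lambda}\right)\ge2\mu\sqrt{PQ}.$$
The difference between $x_i+y_i-2e_i$ and the bracket is
$$(1-1/\theta_i)(x_i-\theta_iy_i)+e_i(\theta_i+1/\theta_i-2).$$

Because $\gamma\le2$, the function $x^2u_i'(x)$ is nondecreasing. If $\theta_i\ge1$, then $y_i\le x_i$, and hence $\theta_iy_i\le x_i$. If $\theta_i\le1$, both inequalities reverse. The first term is therefore nonnegative. The second is at least $(\log\theta_i)^2/k$. Thus
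$$\sum_i\sqrt{p_iq_i}\,(x_i+y_i-2e_i)\ge2\mu\sqrt{PQ}+\frac1k\sum_i\sqrt{p_iq_i}\,(\log\theta_i)^2.$$

Summing over $H_0$ gives $\ell_1\ge2\sqrt{PQ}$. For $t\ge1$, market clearing shows that the left sides sum over $H_t$ to $\ell_{t+1}-\ell_t$. By connectedness, $\log(q_i/p_i)$ varies by at least $d_t/k$ over the goods of some agent in $H_t$. For that agent, some $|\log\theta_i|$ is at least $d_t/(4k)$. Since $\sqrt{p_iq_i}\ge cw_t$, (4.2) follows.

*Proof of (4.3).* Put $\zeta_i=\sqrt{q_i/(\rho_tp_i)}$, so that $|\log\zeta_i|\le d_t/2$ on $I_t\cup I_{t+1}$. By (2.1),
$$\ell_t-\Phi_t=\sum_{i\in I_t}\sqrt{p_iq_i}\,(1-1/\zeta_i)(z_i-\zeta_iz_i').$$
It suffices to show that $|z_i-z_i'|\le Cd_t$.

Here $-z_t$ is the date-$t$ excess demand of generation $t$, whose members own no money. Move log prices linearly from $p$ to $q/\rho_t$. Price ratios stay bounded, so demands stay in a fixed compact subset of $(0,\infty)$. Differentiating the first-order conditions and the budget constraint gives
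$$\mathrm dx_i=\frac{u_i'}{u_i''}(\mathrm d\log\lambda+\mathrm d\log p_i),\qquad \sum_ip_i\left[\mathrm dx_i+(x_i-e_i)\,\mathrm d\log p_i\right]=0.$$
Since $c\le-u_i'/u_i''\le C$, these equations imply $|\mathrm dx_i|\le C\max_j|\mathrm d\log p_j|$. Integrating along the segment completes the proof. ∎

### A.2 Proof of Proposition 4.2

The proof uses three lemmas.

**Lemma A.1.** *Let $\pi\gg0$ be a date-$T$ price vector with ratios at most $\kappa_0$, and let $0\le P\le k^2|\pi|$. There is a $T$-equilibrium with $p_T=\pi$ and money price $P$.*

*Proof.* For $a>0$, set date-$T$ prices to $a\pi$ and the money price to $aP$. Regard $(p_1,\dots,p_{T-1},a)$ as a price vector, and assign the excess demand $\pi\cdot z_T-P$ to its last coordinate.

The resulting excess demand function is continuous, homogeneous of degree zero, and bounded below, and it satisfies Walras' law. Suppose prices approach a nonzero vector with a zero coordinate. By connectedness, some agent faces a diverging price ratio, so by Lemma 2.1 the largest excess demand tends to infinity. A function with these five properties has a strictly positive zero (Mas-Colell, Whinston, and Green, 1995, Proposition 17.C.1). Rescale it so that $a=1$. ∎

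Take $P=0$ and $\pi=(1,\dots,1)$, normalize, and let $T\to\infty$. This shows that an equilibrium exists. The set $E$ of equilibria with $|p_1|=1$ is thus a nonempty compact metrizable space in the product topology.

**Lemma A.2.** *For two $T$-equilibria and $t\le T$,*
$$\big(\rho_t^{1/4}-\rho_T^{1/4}\big)^2\le C(\ell_T-\ell_1)\sum_{s=t}^{T-1}\frac1{|p_s|}. \tag{A.1}$$

*Proof.* By (4.1), the boundedness of $d_s$, and $w_s=|p_s|\rho_s^{1/2}$,
$$\big|\rho_{s+1}^{1/4}-\rho_s^{1/4}\big|\le C\rho_s^{1/4}d_s=C(w_sd_s^2)^{1/2}|p_s|^{-1/2}.$$
Sum over $s$, and apply the Cauchy–Schwarz inequality and (4.2). ∎

**Lemma A.3.** *Let $p$ be an inefficient equilibrium and $\tau>0$. Let $(q^j,\tau)$ be $T_j$-equilibria with $T_j\to\infty$, $|q^j_{T_j}|=|p_{T_j}|$, and $\ell_{T_j}(p,q^j)\le B$. Then a subsequence converges to a $\tau$-lift of $p$.*

*Proof.* For the pair $(p,q^j)$ and $t\le T_j$, (A.1) gives
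$$(\rho_t^{1/4}-1)^2\le CB\sum_{s\ge t}1/|p_s|.$$
The right side tends to zero as $t\to\infty$, by Lemma 2.2. So the price levels of $q^j$ at some fixed date stay in a compact subset of $(0,\infty)$, and a subsequence converges to an equilibrium. The limit satisfies the same inequality. It also satisfies $\ell_t\le B$, because $\ell_t$ is nondecreasing in $t$. ∎

*Proof of Proposition 4.2.* Since $|p_T|\to\infty$, Lemma A.1 provides for large $T$ a $T$-equilibrium $(q,\tau)$ with $q_T=p_T$. By (2.1), $\ell_T(p,q)=P+\tau$. Lemma A.3 then yields a $\tau$-lift.

For any lift $q$, (4.2) implies $\sum_tw_td_t(p,q)^2<\infty$, so $|p_t|d_t(p,q)^2\to0$. By the triangle inequality, $|p_t|d_t(q^\sigma,q^\tau)^2\to0$ for any two lifts. Now (4.3) and the monotonicity of $\ell_t$ give
$$\ell_t(p,q^\tau)\le P+\tau,\qquad \ell_t(q^\sigma,q^\tau)\le\sigma+\tau.$$
For the second pair, it follows that $\ell_T-\ell_1\le(\sqrt\sigma-\sqrt\tau)^2$.

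If $\sigma=\tau$, then all $d_t$ vanish. The two price systems are proportional with limiting ratio one, so they coincide. In general, letting $T\to\infty$ in (A.1) gives
$$\left(\big(|q^\tau_t|/|q^\sigma_t|\big)^{1/4}-1\right)^2\le C(\sqrt\sigma-\sqrt\tau)^2\sum_{s\ge t}\frac1{|q^\sigma_s|}.$$
The series converges, which proves continuity at $\sigma$. This establishes part 1.

For part 2, let $\tau\ge P$. Apply (A.1) to the pair $(q^\tau,p)$, in that order, and let $T\to\infty$:
$$\left(\big(|p_N|/|q^\tau_N|\big)^{1/4}-1\right)^2\le2C\tau\sum_{t\ge N}\frac1{|q^\tau_t|}=2C\sum_{t\ge N}m_t(q^\tau).$$
Set $\eta=1/(8C)$. If the last sum is below $\eta$, then $|q^\tau_N|<16|p_N|$, and so
$$\eta>m_N(q^\tau)>\frac{\tau}{16|p_N|}.$$
This is impossible for large $\tau$. ∎

### A.3 Proof of Proposition 4.3

In this subsection, scale each monetary equilibrium so that money has price one. Scaling leaves $d_t$ and $m_t$ unchanged and divides $\ell_t$ by $\sqrt{PQ}$.

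A *chain* is a finite sequence $y^0,\dots,y^n$ of such equilibria with $\ell_t(y^j,y^{j+1})\le3$ for all $t$ and $j$. Put $M_t=\max_jm_t(y^j)$. By Proposition 4.2, lifts whose consecutive parameters differ by a factor of at most 2 form a chain. It is therefore enough to prove that $d_t(y^0,y^n)^2\le KM_t$ for every chain, whatever its length.

For two members with real balances $m,m'$, we have
$$w_t=(m_tm_t')^{-1/2},\qquad 2\le\Phi_t=w_t(m_t+m_t')\le2w_tM_t,\qquad \Phi_{t+1}\le\mathrm e^{d_t/2}\Phi_t. \tag{A.2}$$
For consecutive members, (4.2) gives
$$d_t^2\le CM_t. \tag{A.3}$$

For any pair, (4.2) and (4.3) imply $\ell_s\le\Phi_s+\beta\ell_{s+1}$, with a constant $\beta\in(0,1)$. Start from $cw_td_t^2\le\ell_{t+1}$, iterate this inequality, and apply (4.3) at the last date. For every $J\ge1$ we obtain
$$w_td_t^2\le C\Big(\sum_{j=1}^J\beta^j\Phi_{t+j}+\beta^Jw_{t+J}d_{t+J}^2\Big). \tag{A.4}$$
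Fix $\varepsilon\in(0,1)$ such that $\nu:=\sqrt\beta\,\mathrm e^{\varepsilon}<1$.

**Lemma A.4.** *There are an integer $D\ge1$ and $\delta>0$ such that, for every chain and every $t$, if $M_s<\delta$ for all $s\in[t,t+D]$, then*
$$d_t(y^0,y^n)\le\varepsilon\sqrt{M_t/\delta}. \tag{A.5}$$

*Proof.* The numbers $D$ and $\delta$ are chosen at the end. No constant $C$ below depends on $D$, $\delta$, or $n$.

Use induction on $n$. The case $n=0$ is trivial. Suppose the lemma holds, at all dates, for chains with fewer than $n$ steps. If $\delta$ is small, (A.3) bounds a single step by $\varepsilon\sqrt{M_t/\delta}$. The lemma therefore holds with $2\varepsilon$ in place of $\varepsilon$ for all chains with at most $n$ steps. Call this the *weak bound*.

Take a chain with $n$ steps that satisfies the hypothesis at $t$. The *hitting date* of a member is the first $s\in[t,t+2D]$ with $m_s\ge\delta$. If it exists, it exceeds $t+D$. A member without one is *quiet*. I claim that
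$$d_t^2\le CM_t(1+\nu^{2D}/\delta) \tag{A.6}$$
for each of the following two kinds of pairs.

*(a) Two members with the same hitting date $t+J$.* Here $w_{t+J}\le1/\delta$, while $w_s>1/\delta$ for $t\le s<t+J$. Excess demands are bounded, so $\ell_{t+J}\le C/\delta$. Then (4.2) gives $\sum_{s=t}^{t+J-1}d_s^2\le C$. For $j\le J$, it follows that
$$\sum_{s=t}^{t+j-1}d_s\le\sqrt{Cj}\le2\varepsilon j+C/\varepsilon,$$
and hence $\Phi_{t+j}\le C\mathrm e^{\varepsilon j}\Phi_t$. Since $J>D$ and $\Phi_t\ge2$, the last term in (A.4) is at most $C\nu^{2D}\Phi_t/\delta$. Now (A.2) and (A.4) give (A.6).

*(b) Two members of a block of consecutive quiet members.* Let $M'_s<\delta$ be the largest real balance in the block at date $s\in[t,t+2D]$. At every date $s\in[t,t+D]$, the weak bound applies to any two members of the block and gives
$$d_s\le2\varepsilon\sqrt{M'_s/\delta}\le2\varepsilon.$$
Thus $\Phi_{t+j}\le\mathrm e^{\varepsilon j}\Phi_t$ for $j\le D$.

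Let $m''$ be the real balances of a member attaining $M'_{t+D}$. By (4.1), the quantity
$$w_sm''_s=(m''_s/m_s)^{1/2}(m''_s/m'_s)^{1/2}$$
grows by a factor of at most $\mathrm e^{2\varepsilon}$ per date on $[t,t+D]$. Therefore
$$w_{t+D}d_{t+D}^2\le\frac{4\varepsilon^2}{\delta}w_{t+D}m''_{t+D}\le\frac4\delta\mathrm e^{2\varepsilon D}w_tM_t.$$
Taking $J=D$ in (A.4) gives (A.6).

Now travel from $y^0$ to $y^n$ by the following rule. From a member with a hitting date, jump to the last member with the same hitting date. From a quiet member, jump to the end of its maximal quiet block. After each jump, take one step along the chain unless $y^n$ has been reached.

Each of the $D$ possible hitting dates is used at most once, and the member following a maximal quiet block has a hitting date. So there are at most $2D+1$ jumps and $2D$ single steps. By (A.3), (A.6), and the triangle inequality,
$$d_t(y^0,y^n)\le CD(\sqrt\delta+\nu^D)\sqrt{M_t/\delta}.$$
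Choose $D$ with $CD\nu^D\le\varepsilon/2$. Then choose $\delta$ with $CD\sqrt\delta\le\varepsilon/2$, and small enough for the weak bound. These choices do not depend on $n$, and (A.5) follows. ∎

*Proof of Proposition 4.3.* If $M_t<\delta\kappa^{-D}$, Lemma A.4 applies and gives $d_t(y^0,y^n)^2\le M_t/\delta$. Otherwise, $d_t(y^0,y^n)^2\le C\le C\kappa^DM_t/\delta$. ∎

### A.4 Proof of Theorem 1

Suppose that every equilibrium is inefficient. For $p\in E$, let $L_\tau p\in E$ be its $\tau$-lift after normalization. Let $\Omega(p)$ be the set of limit points of $L_\tau p$ as $\tau\to\infty$. It is nonempty and compact.

Call $F\subset E$ *invariant* if $L_\tau p\in F$ whenever $(p,P)\in F$ and $\tau>P$.

**Lemma A.5.** *$\Omega(p^\circ)$ is invariant for every $p^\circ\in E$.*

*Proof.* Write $y^\sigma=L_\sigma p^\circ$. Let $(p,P)\in\Omega(p^\circ)$ and $\tau>P$, and fix an integer $j\ge2$.

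Choose $N\ge j$ with $\tau\sum_{t\ge N}1/|p_t|<\eta$. By (4.4), there is $\sigma_1\ge j$ with $\sum_{t\ge N}m_t(y^{\sigma_1})\ge\eta$. Hence, for some $T\ge N$,
$$m_T(y^{\sigma_1})>\tau/|p_T|.$$
Because $p$ is a limit point and $P<\tau$, there is $\sigma_2>\sigma_1$ with
$$m_T(y^{\sigma_2})<\tau/|p_T|,\qquad d_T(y^{\sigma_2},p)^2\le1/|p_T|.$$

By continuity, there is a largest $\sigma\in[\sigma_1,\sigma_2]$ with $m_T(y^\sigma)=\tau/|p_T|$. This value is the maximum of $m_T$ on $[\sigma,\sigma_2]$. Proposition 4.3 and the triangle inequality give
$$d_T(p,y^\sigma)^2\le2(K\tau+1)/|p_T|.$$

Let $q^j$ be $y^\sigma$ rescaled so that money has price $\tau$, and put $T_j=T$. Then $|q^j_T|=|p_T|$, so (4.3) yields
$$\ell_T(p,q^j)\le P+\tau+2C(K\tau+1).$$
This bound does not depend on $j$. By Lemma A.3 and uniqueness of lifts, a subsequence of $(q^j)$ converges to the $\tau$-lift of $p$. The corresponding parameters $\sigma$ are at least $j$, so $L_\tau p\in\Omega(p^\circ)$. ∎

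*Proof of Theorem 1.* The argument uses Birkhoff's device of a minimal invariant set. The set $E$ is invariant. The intersection of a totally ordered family of nonempty compact invariant sets is again nonempty, compact, and invariant. By Zorn's lemma, there is a minimal such set $F$.

Take $p\in F$. Since $F$ is closed and invariant, $\Omega(p)\subset F$. Lemma A.5 and minimality then give $\Omega(p)=F$.

The sets
$$F_N=\Big\{y\in F:\sum_{t\ge N}m_t(y)\le\eta/2\Big\}$$
are closed, since each $m_t$ is continuous and nonnegative. They cover $F$ by Lemma 2.2. By Baire's theorem, some $F_N$ contains a nonempty relatively open subset of $F$.

The lifts $L_\tau p$ lie in $F$ for all large $\tau$, and $\Omega(p)=F$. So they enter this open subset for arbitrarily large $\tau$. This contradicts (4.4). Hence some equilibrium is optimal. ∎

### A.5 Proof of Theorem 2

Lemma 2.1 and inequality (2.2) hold on the tree, with different constants. The $T$-dividend economy is a finite exchange economy in which money holders own the dividends. It has an equilibrium $(q,Q)$ by the argument of Lemma A.1.

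Here $Q$ is the sum of all date-$T$ prices. Summing budget constraints shows that $q_s\cdot z_s$ is the value of the dividends in the subtree at $s$, which is positive. With the normalization at the root, $Q\le k^2$. Lemma 2.1 gives compactness, and every limit point $(p,P)$ is an equilibrium. Fix one, and let $T\to\infty$ along a subsequence converging to it.

The rest adapts the test-function criterion for recurrence of electrical networks (see Lyons and Peres, 2016). Double sums run over pairs $(h,i)$ with $i\in I^h$.

*Step 1: test functions.* Let $x,y$ be an agent's demands at $p,q$, with multipliers $\lambda,\lambda'$. Put $r_i=q_i/p_i$ and $r_h=\lambda/\lambda'$, so that $u_i'(y_i)/u_i'(x_i)=r_i/r_h$. Define $f=\min\{r,1\}$ for goods dated at most $T$ and agents born before $T$. Set $f=0$ for all other goods and agents. Then $f$ has finite support and tends to one coordinatewise as $T\to\infty$.

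For an agent born before $T$, the budget constraints give
$$\mu\big(f_hQ-\tfrac12f_h^2P\big)+\sum_i\left[\tfrac12f_i^2p_i(x_i-e_i)-f_iq_i(y_i-e_i)\right]=\sum_ip_i\int_{f_i}^{f_h}\big[r_iy_i-vx_i+e_i(v-r_i)\big]\,\mathrm dv.$$

Because $\gamma\le1$, the function $xu_i'(x)$ is nondecreasing. There are two cases in which the integral can be nonzero.

- If $f_i<f_h$, then $r_i=f_i<r_h$ and $y_i>x_i$. Hence $r_iy_i\ge r_hx_i\ge vx_i$ over the range of integration.
- If $f_i>f_h$, then $r_i\ge f_i>r_h=f_h$ and $y_i<x_i$. Hence $r_iy_i\le r_hx_i\le vx_i$ over the range of integration.

In both cases the integral is at least $e_i(f_h-f_i)^2/2$.

Sum over agents born before $T$. Market clearing cancels the terms for goods dated before $T$. Since $f_i^2p_i\le q_i$, the remaining terms on the left total at most $CQ$. Agents born at $T$ add at most $kQ$ to $\sum_{h,i}p_i(f_h-f_i)^2$, for the same reason. Therefore
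$$\mathcal D:=\sum_{h,i}p_i(f_h-f_i)^2\le C\quad\text{for all }T. \tag{A.7}$$

*Step 2: optimality.* Let $\Delta$ be a feasible change of consumption that harms nobody. Multiply (2.2) by $f_h^2$, sum over agents, and use $\sum_h\Delta^h_i\le0$. With $S=\sum_{h,i}f_h^2p_i(\Delta_i^h)^2$, this gives
$$cS\le\sum_{h,i}p_i\Delta^h_i(f_h^2-f_i^2). \tag{A.8}$$

Write $f_h^2-f_i^2=2f_h(f_h-f_i)-(f_h-f_i)^2$. Since $\Delta$ is bounded, the right side of (A.8) is at most $2\sqrt{S\mathcal D}+C\mathcal D$. So $S$ is bounded in $T$. By Fatou's lemma, $\Delta$ belongs to the Hilbert space of arrays that are square summable with weights $p_i$.

By (A.7), the arrays $(f_h^2-f_i^2)$ are bounded in this space. They tend to zero coordinatewise, and hence weakly. The right side of (A.8) therefore tends to zero, and Fatou's lemma gives $\Delta=0$. ∎
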